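\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}

\def\a{\mathfrak a}
\def\e{\mathrm e}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\newcommand{\red}{\mathrm{r}_Q(I)}
\newcommand{\nil}{\mathrm{n}_Q(I)}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title{Sally modules of arbitrary rank and Rossi's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cohen-Macaulay local ring, Sally module, reduction number, Hilbert coefficients}

\begin{abstract}
Let $I$ be an $\m$-primary ideal with minimal reduction $Q$ in a Cohen-Macaulay local ring $(A,\m)$ of any dimension, and let $s=\e_1(I)-\e_0(I)+\ell_A(A/I)$. We prove a sharpened form of Rossi's inequality $\red\le s+1$ when $A$ contains a field of characteristic $0$ or $p>s$. For arbitrary $A$ we prove the inequality when $s\le2$, and when the residue characteristic exceeds a constant depending only on $s$.
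\end{abstract}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a Cohen-Macaulay local ring of dimension $d>0$ with infinite residue field $k$. Fix an $\m$-primary ideal $I$ and a minimal reduction $Q=(a_1,\dots,a_d)$ of $I$. With $t$ an indeterminate, put
$$R=A[It],\qquad T=A[Qt],\qquad G=\bigoplus_{n\ge0}I^n/I^{n+1},\qquad \p=\m T.$$
Then $B=T/\p=k[X_1,\dots,X_d]$ is a polynomial ring, where $X_i$ is the image of $a_it$. The Sally module, defined by Vasconcelos \cite{V1}, is the graded $T$-module
$$S=IR/IT=\bigoplus_{n\ge1}I^{n+1}/Q^nI.$$
The Hilbert coefficients $\e_i=\e_i(I)$ are given by
$$\ell_A(A/I^{n+1})=\sum_{i=0}^d(-1)^i\e_i\binom{n+d-i}{d-i}\qquad(n\gg0).$$
The integer
$$s=\e_1-\e_0+\ell_A(A/I)$$
equals $\ell_{T_\p}(S_\p)$, so it is the rank of $S$ over $B$ when $\m S=0$. We write $\red$ for the least $n\ge 0$ with $I^{n+1}=QI^n$.

Goto, Nishida, and Ozeki \cite{GNO1} determined the Sally modules of rank one with two generators, and expected that $s=1$ always forces $I^3=QI^2$. They confirmed this in a sequel.

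\begin{thm}[{\cite[Theorem 1.2]{GNO2}}]\label{GNO}
We have $s=1$ if and only if $S$ is isomorphic to a nonzero ideal of $B$ generated by linear forms. In that case $I^3=QI^2$.
\end{thm}

The crux of Theorem \ref{GNO} is that $S$ is generated in degree one. Its counterpart for arbitrary $s$ is that $S$ is generated in degrees at most $s$, that is,
$$\red\le s+1=\e_1-\e_0+\ell_A(A/I)+1.\leqno{(\mathrm R)}$$
Rossi \cite[Corollary 1.5]{R1} proved (R) for $d\le2$, and whether it holds in all dimensions is a well-known question; see \cite{MS,SY,V3}. It is known when $\depth G\ge d-2$ \cite[Theorem 4.3]{RV}, and in dimension three under additional hypotheses \cite{MS,SY}. For $d\ge3$ and $\depth G\ge d-3$, Mandal and Saloni \cite{MS} obtained $\red\le s+1+(\e_2-1)\e_2-\e_3$.

Our results need no hypothesis on $d$ or on $\depth G$. To state them, put
$$h_j=\ell_A((I^j+Q)/Q),\qquad \delta=\e_1-\sum_{j\ge1}h_j=s-\sum_{j\ge2}h_j,$$
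and let $\nil$ be the least $n\ge0$ with $I^{n+1}\subseteq Q$. Huckaba and Marley \cite{HM} showed that $\delta\ge0$, with equality exactly when $G$ is Cohen-Macaulay. The main result is the following.

\begin{thm}\label{Main}
Suppose that $A$ contains a field. Then the following assertions hold.
\begin{itemize}
\item[$(1)$] $x^\delta(Q\cap I^{n+1})\subseteq QI^{n+\delta}$ for all $x\in I$ and $n\ge0$.
\item[$(2)$] If $\ch k=0$ or $\ch k>\delta$, then $I^\delta(Q\cap I^{n+1})\subseteq QI^{n+\delta}$ for all $n\ge0$, and
$$\red\ \le\ \nil+\delta\ \le\ \e_1-\e_0+\ell_A(A/I)+1.$$
\end{itemize}
\end{thm}

In particular (R) holds whenever $\ch k=0$. The second result applies in mixed characteristic as well.

\begin{thm}\label{Mixed}
Without assuming that $A$ contains a field, inequality $(\mathrm R)$ holds in each of the following cases.
\begin{itemize}
\item[$(1)$] $s\le2$.
\item[$(2)$] $\ch k>p(s)$, where $p(s)$ is a constant depending only on $s$.
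\end{itemize}
\end{thm}

Thus, for each $s$, at most finitely many residue characteristics can admit a counterexample to (R). We do not settle (R) in full: the case where $s\ge3$ and $\ch k$ is positive and small compared with $s$ remains open. Our proof gives no explicit value of $p(s)$ for rings that contain no field.

The idea behind Theorem \ref{Main} is as follows. Vasconcelos \cite{V2} bounded reduction numbers of graded algebras in characteristic $0$ by means of the Cayley--Hamilton theorem and polarization. His argument does not apply directly to $S$, because $R$ does not act on $S$. We use a coefficient field to realize $S$ as a direct summand of $IR$ over a polynomial ring. Multiplication by $xt$, followed by the projection onto a summand, is then an endomorphism, and the Cayley--Hamilton theorem applies to it.

Section 2 collects the tools. Theorem \ref{Main} is proved in Section 3, and Theorem \ref{Mixed} in Section 4. Section 5 shows that our bounds are attained for all $s,d\ge1$ and for each value $0,\dots,d-1$ of $\depth G$. The notation above remains in force throughout, and a power of an ideal with exponent $\le0$ means the unit ideal.

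\section{Preliminaries}

We first record the basic properties of $S$.

\begin{lem}[{see \cite[Lemma 2.1, Proposition 2.2]{GNO1}}]\label{basic}
The $T$-module $S$ is finitely generated, and the following assertions hold.
\begin{itemize}
\item[$(1)$] $\Ass_TS\subseteq\{\p\}$ and $\ell_{T_\p}(S_\p)=s$.
\item[$(2)$] $S/T_+S=\bigoplus_{n\ge1}I^{n+1}/QI^n$. This module is nonzero exactly in the degrees $1,\dots,\red-1$.
\item[$(3)$] Let $S\ne0$. Then $S$ is Cohen-Macaulay if and only if $\depth G\ge d-1$. Otherwise $\depth G=\depth_TS-1$.
\end{itemize}
\end{lem}

For an ideal $J\supseteq Q$ put $F_J=A[t]/JT$. Note that $S\subseteq F_I$.

\begin{lem}\label{filt}
The following assertions hold.
\begin{itemize}
\item[$(1)$] $F_J$ is the union of a chain $0=F^0\subset F^1\subset\cdots$ of graded $T$-submodules in which each factor is isomorphic to $B(-j)$ for some $j\ge0$.
\item[$(2)$] Let $N\subseteq F_J$ be a graded $T$-submodule with $\ell_{T_\p}(N_\p)=\rho<\infty$. Then the chain $\{N\cap F^i\}$ has exactly $\rho$ nonzero factors, and each embeds in $B(-j)$ for some $j\ge0$. In particular $N$ is finitely generated.
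\end{itemize}
\end{lem}

\begin{proof}
(1) The modules $T^{(j)}=\bigoplus_{n\ge0}Q^{n-j}t^n$ $(j\ge0)$ increase from $T$ and have union $A[t]$. For $j\ge1$ we have $T^{(j)}/T^{(j-1)}\cong(T/QT)(-j)$. Since $Q$ is generated by a regular sequence,
$$T/QT=(A/Q)[X_1,\dots,X_d]\quad\text{and}\quad T/JT=(A/J)[X_1,\dots,X_d].$$
Refine the chain $JT\subseteq T^{(0)}\subseteq T^{(1)}\subseteq\cdots$ by composition series of $A/J$ and $A/Q$.

(2) A nonzero submodule of $B(-j)$ has length one after localization at $\p$.
\end{proof}

The next proposition is the key to both Theorem \ref{Main} and Theorem \ref{Mixed} (2). For the latter we must allow infinitely many variables.

\begin{prop}\label{key}
Let $P$ be a polynomial ring over a field in any set of homogeneous variables of positive degree. Let $D=L\oplus C$ be a direct sum of graded $P$-modules with $C$ free, and let $y\colon D\to D$ be a $P$-linear map of degree one. Let $N$ be a graded submodule of $D$ such that
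$$L\subseteq N,\qquad yN\subseteq N,\qquad \rho=\rank_PN/L<\infty.$$
Put $E=N\cap C$, so that $N=L\oplus E$. Let $\varphi\colon E\to E$ send $z$ to the $E$-component of $yz$. Then $\varphi^\rho(E)\subseteq P_+E$.
\end{prop}

\begin{proof}
The map $\varphi$ is $P$-linear of degree one. Let $K$ be the fraction field of $P$. The module $E\cong N/L$ is torsionfree, and $K\otimes_PE$ is a $\rho$-dimensional subspace of $K\otimes_PC$. Hence a suitable choice of $\rho$ coordinate functions of $C$ embeds $E$ in $P^\rho$.

Let $Z^\rho+c_1Z^{\rho-1}+\dots+c_\rho$ be the characteristic polynomial of $\varphi$ on $K\otimes_PE$. The ring $P$ is factorial, and $P_{(f)}$ is a discrete valuation ring for each prime element $f$. Therefore $E_{(f)}\subseteq P_{(f)}^\rho$ is free of rank $\rho$. It is stable under $\varphi$, so $c_i\in P_{(f)}$. As $f$ is arbitrary, $c_i\in P$.

Let $z\in E$ be homogeneous. By the Cayley--Hamilton theorem,
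$$\varphi^\rho(z)=-\sum_{i=1}^\rho c_i\varphi^{\rho-i}(z).$$
Comparing components of degree $\rho+\deg z$, we may replace each $c_i$ by its component of degree $i$. Hence $\varphi^\rho(z)\in P_+E$.
\end{proof}

We shall also use the polarization identity
$$n!\,x_1\cdots x_n=\sum_{\Gamma\subseteq\{1,\dots,n\}}(-1)^{n-|\Gamma|}\Big(\sum_{i\in\Gamma}x_i\Big)^n.\leqno{(*)}$$
It shows that $I^n$ is generated by $\{x^n\mid x\in I\}$ when $n!$ is a unit of $A$.

\section{Proof of Theorem \ref{Main}}

Suppose that $A$ contains a field. Completion affects neither the invariants nor the inclusions in Theorem \ref{Main}. So we assume that $A$ is complete and fix a coefficient field $k\subseteq A$. Put
$$V=k[[a_1,\dots,a_d]],\qquad \q=(a_1,\dots,a_d)V,\qquad P=k[a_1t,\dots,a_dt]\subseteq T.$$
Then $P\cong B$. Since $A$ is Cohen-Macaulay, it is a free $V$-module of rank $\ell_A(A/Q)=\e_0$.

Choose integers $w_i\ge0$ and elements $u_i\in I^{w_i}$ $(1\le i\le\e_0)$ such that, for every $j\ge0$, the $u_i$ with $w_i\ge j$ give a $k$-basis of $(I^j+Q)/Q$. Then
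$$A=\bigoplus_iVu_i,\qquad Q=\bigoplus_i\q u_i,\qquad \sum_iw_i=\sum_{j\ge1}h_j.$$
For $n\ge-1$ define, in multi-index notation,
$$L_n=\bigoplus_i\q^{\,n+1-w_i}u_i,\qquad C_n=\bigoplus_{|\alpha|+w_i\le n}k\,a^\alpha u_i,\qquad E_n=I^{n+1}\cap C_n.$$
We have $A=L_n\oplus C_n$ and $L_n\subseteq I^{n+1}$, whence $I^{n+1}=L_n\oplus E_n$. Moreover $a_jL_n\subseteq L_{n+1}$ and $a_jC_n\subseteq C_{n+1}$. Therefore
$$L=\bigoplus_{n\ge0}L_nt^n,\qquad C=\bigoplus_{n\ge0}C_nt^n,\qquad E=\bigoplus_{n\ge0}E_nt^n$$
are graded $P$-modules, with $A[t]=L\oplus C$ and $IR=L\oplus E$. The module $C$ is free with basis $\{u_it^j\mid j\ge w_i\}$.

This gives the following description of Sally modules of any rank.

\begin{prop}\label{structure}
The $P$-module $E$ is finitely generated and torsionfree of rank $\delta$, and
$$S\cong E\oplus\bigoplus_{j\ge1}P(-j)^{h_{j+1}}$$
as graded $P$-modules.
\end{prop}

\begin{proof}
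By the choice of the $u_i$ we have $I=L_0$. Hence
$$Q^nI=\q^nI=\bigoplus_{w_i=0}\q^{n+1}u_i\oplus\bigoplus_{w_i\ge1}\q^nu_i\subseteq L_n.$$
Thus $IT\subseteq L$, and $L/IT$ is $P$-free with basis $\{u_it^j\mid1\le j<w_i\}$. This gives the decomposition of $S=IR/IT$.

Since $S/P_+S=S/T_+S$ has finite length, $S$ and $E$ are finitely generated over $P$. The module $E\subseteq C$ is torsionfree. For $n\gg0$,
\begin{align*}
\dim_kE_n&=\dim_kC_n-\ell_A(A/I^{n+1})\\
&=\sum_{i=1}^{\e_0}\binom{n-w_i+d}{d}-\ell_A(A/I^{n+1})\\
&=\Big(\e_1-\sum_iw_i\Big)\binom{n+d-1}{d-1}+(\text{terms of lower degree}).
\end{align*}
Hence $\rank_PE=\e_1-\sum_iw_i=\delta$.
\end{proof}

\begin{lem}\label{VV}
For all $n\ge0$ we have $E_n\subseteq Q$ and $Q\cap L_n\subseteq QI^n$.
\end{lem}

\begin{proof}
In $A/Q$, the image of $I^{n+1}$ is spanned by the $u_i$ with $w_i>n$, and the image of $C_n$ by those with $w_i\le n$. So the image of $E_n$ is zero. Next,
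$$Q\cap L_n=\bigoplus_i\q^{\max\{1,\,n+1-w_i\}}u_i=\q L_{n-1}\subseteq QI^n,$$
which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(1) Let $x\in I$. Apply Proposition \ref{key} with $D=A[t]$, $N=IR$, and $y$ the multiplication by $xt$. Here $\rho=\delta$ by Proposition \ref{structure}. Suppressing the powers of $t$, we obtain maps $\varphi\colon E_n\to E_{n+1}$ such that, for all $z\in E_n$,
$$xz-\varphi(z)\in L_{n+1}\quad\text{and}\quad\varphi^\delta(z)\in\sum_{j=1}^da_jE_{n+\delta-1}\subseteq QI^{n+\delta}.$$
By Lemma \ref{VV}, both $xz$ and $\varphi(z)$ lie in $Q$, and so
$$xz-\varphi(z)\in Q\cap L_{n+1}\subseteq QI^{n+1}.$$
Induction on $j$ now gives $x^jz-\varphi^j(z)\in QI^{n+j}$ for all $j\ge0$. Taking $j=\delta$, we get $x^\delta E_n\subseteq QI^{n+\delta}$. Assertion (1) follows, because Lemma \ref{VV} also gives
$$Q\cap I^{n+1}=(Q\cap L_n)\oplus E_n\subseteq QI^n+E_n.$$

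(2) The inclusion follows from (1) and $(*)$. For $n=\nil$ it reads $I^{n+\delta+1}\subseteq QI^{n+\delta}$, so $\red\le\nil+\delta$. Since $h_j\ge1$ for $1\le j\le\nil$, we have $\nil\le m+\sum_{j>m}h_j$ for every $m\ge1$. Hence
$$\nil+\delta\le m+\e_1-\sum_{j=1}^mh_j.\leqno{(**)}$$
As $h_1=\e_0-\ell_A(A/I)$, the case $m=1$ completes the proof.
\end{proof}

We note two consequences. The hypothesis $Q\cap I^2=QI$ of the first holds for integrally closed ideals, by a theorem of Huneke and Itoh. For such ideals the case $s=\ell_A(I^2/QI)+1$ was treated by Ozeki and Rossi \cite{OR}, who do not need a field.

\begin{cor}
Under the hypotheses of Theorem $\ref{Main}$ $(2)$, suppose that $Q\cap I^2=QI$. Then $\red\le s-\ell_A(I^2/QI)+2$.
\end{cor}

\begin{proof}
Here $h_2=\ell_A(I^2/QI)$. Take $m=2$ in $(**)$.
\end{proof}

\begin{cor}
Suppose that $A$ contains a field of any characteristic and that $I=Q+(x)$ for some $x$. Then $\red\le\nil+\delta\le s+1$.
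\end{cor}

\begin{proof}
Let $n=\nil$. Then $I^{n+\delta+1}=QI^{n+\delta}+x^\delta I^{n+1}$, and Theorem \ref{Main} (1) applies.
\end{proof}

\section{Rings that need not contain a field}

In this section we prove Theorem \ref{Mixed}. For assertion (1) we use two known results.

\begin{itemize}
\item[(a)] Let $\{J_n\}_{n\ge0}$ be ideals with $J_0=A$ and $IJ_n\subseteq J_{n+1}$ for all $n$. If $I^{m+1}\subseteq QJ_m$, then
$$\red\le m+\sum_{n\ge1}\mu_A\big(J_n/(QJ_{n-1}+I^n)\big),$$
where $\mu_A$ is the minimal number of generators. This is \cite[Corollary 1.2]{KNSS}, which extends an argument of \cite{R1}.
\item[(b)] If $\ell_A(I^2/QI)=1$, then $\depth G\ge d-1$ \cite{R2}.
\end{itemize}

Call a graded submodule $N\subseteq F_J$ \emph{saturated} if $\Ass_T(F_J/N)\subseteq\{\p\}$. Part (1) of the next lemma is close to \cite[Theorem 2.4]{GNO1}.

\begin{lem}\label{sat}
Let $N\subseteq F_J$ be saturated.
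\begin{itemize}
\item[$(1)$] If $\ell_{T_\p}(N_\p)=1$, then $N\cong B(-j)$ for some $j\ge0$.
\item[$(2)$] If $\ell_{T_\p}(N_\p)=2$, there is an exact sequence
$$0\to B(-i)\to N\to\a(-j)\to0$$
with $i,j\ge0$. Here $\a$ is either $B$ or a graded ideal such that every associated prime of $B/\a$ has height two.
\end{itemize}
\end{lem}

\begin{proof}
Use the chain $\{F^m\}$ of Lemma \ref{filt}, and choose $m$ with $N\subseteq F^m$. Let $\mathfrak P\supseteq\p$ be a prime ideal such that $\mathfrak P/\p$ has height $h\ge2$. Then $\depth F^m_{\mathfrak P}=h$, and $\mathfrak P\notin\Ass_T(F^m/N)$. Hence $\depth N_{\mathfrak P}\ge2$.

Each nonzero factor of the chain $\{N\cap F^m\}$ is a shifted graded ideal of $B$. After dividing by a greatest common divisor, we can write it as $\a(-j)$ with $j\ge0$, where $\a=B$ or $\operatorname{ht}\a\ge2$. The localization of $\a$ at any associated prime of $B/\a$ has depth one.

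(1) Here $N\cong\a(-j)$. By the two observations above, $B/\a$ has no associated prime, so $\a=B$.

(2) The first nonzero term of the chain $\{N\cap F^m\}$ is an intersection of saturated submodules. So it is saturated, and by (1) it is isomorphic to some $B(-i)$. This gives the exact sequence. If $h\ge3$, the depth lemma gives $\depth\a_{\mathfrak P}\ge\min\{2,h-1\}=2$. Hence $B/\a$ has no associated prime of height at least three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mixed} $(1)$]
If $s=0$, then $S=0$ and $\red\le1$. Let $s\in\{1,2\}$ and put
$$N=\operatorname{Ker}\big(F_I\to(F_I/S)_\p\big).$$
This is the $\p$-primary component of $S$ in $F_I$. It is graded and saturated, and $N_\p=S_\p$. Write $N_n=J_{n+1}/Q^nI$ for $n\ge0$, and put $J_0=A$. Since $F_I/S=A[t]/IR$ is an $R$-module and $N/S$ is an $R$-submodule, we have $IJ_n\subseteq J_{n+1}$ for all $n$. Put
$$\lambda=\ell_A(N/T_+N)=\ell_A(J_1/I)+\sum_{n\ge2}\ell_A(J_n/QJ_{n-1}).$$

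Let $m\ge1$ be the least integer with $I^{m+1}\subseteq QJ_m$. For $2\le n\le m$, the length $g_n=\ell_A((I^n+QJ_{n-1})/QJ_{n-1})$ is positive. By (a),
$$\red\le m+\lambda-\sum_{n=2}^mg_n\le\lambda+1.\leqno{(\sharp)}$$
If $s=1$, then $\lambda=1$ by Lemma \ref{sat} (1), and we are done. Let $s=2$. We must show that $\red\le3$, and there are three cases.

\emph{Case 1: $J_1\ne I$.} Choose an ideal $J$ with $I\subset J\subseteq J_1$ and $\ell_A(J/I)=1$. Then $JT/IT\cong B$ is a submodule of $N$. The quotient is a saturated submodule of $F_J$ of length one at $\p$, hence is isomorphic to some $B(-j)$. Thus $\lambda\le2$, and $(\sharp)$ applies.

\emph{Case 2: $J_1=I$ and $\ell_A(I^2/QI)\ge2$.} Then $m\ge2$ and $g_2\ge2$, so $(\sharp)$ gives $\red\le\lambda$. Take the sequence of Lemma \ref{sat} (2). Since $N_0=0$, we have $i\ge1$. Since $\ell_A(N_1)\ge2$, it follows that $\a_{1-j}\ne0$. So either $\a=B$, or $\a$ is a proper ideal containing a nonzero linear form $X$. In the latter case $\a/(X)$ is an unmixed ideal of height one in the factorial ring $B/(X)$, hence principal. In both cases $\a$ has at most two generators, and $\lambda\le3$.

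\emph{Case 3: $\ell_A(I^2/QI)=1$.} By (b) and Lemma \ref{basic} (3), $S$ is Cohen-Macaulay. The elements $a_1t,\dots,a_dt$ form a system of parameters of $S$, of multiplicity $s=2$. Hence $\ell_A(S/T_+S)=2$, and $\red\le3$ by Lemma \ref{basic} (2).
\end{proof}

For assertion (2) we recover a coefficient field by passing to an ultraproduct, in the manner of Ax and Kochen. Fix a nonprincipal ultrafilter on the positive integers. ``Almost all $\nu$'' means all $\nu$ in some member of it. The \emph{graded ultraproduct} of graded modules $M_\nu$ is the direct sum, over $n$, of the ultraproducts of the components $[M_\nu]_n$. This construction is exact.

We need two results of Erman, Sam, and Snowden \cite[Section 4]{ESS}. Let $k_\nu$ be perfect fields with ultraproduct $\mathbf k$, and let $\mathbf B$ be the graded ultraproduct of the standard graded rings $k_\nu[X_1,X_2,\dots]$.

\begin{itemize}
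\item[(c)] $\mathbf B$ is a polynomial ring over $\mathbf k$ in a set of homogeneous variables of positive degree.
\item[(d)] If homogeneous elements $f_1,\dots,f_c\in\mathbf B$ form a regular sequence, then so do their representatives in $k_\nu[X_1,X_2,\dots]$, for almost all $\nu$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Mixed} $(2)$]
Fix $s$ and suppose that no $p(s)$ exists. Then there are counterexamples $(A_\nu,I_\nu,Q_\nu)$ to (R) with this value of $s$, of dimensions $d_\nu$, whose residue characteristics $p_\nu>s$ tend to infinity.

After a flat local extension whose closed fiber is a field, we may assume that $A_\nu$ is complete with algebraically closed residue field $k_\nu$. By Cohen's structure theorem there is a local homomorphism $W_\nu\to A_\nu$ inducing an isomorphism of residue fields, where $W_\nu$ is a complete discrete valuation ring with uniformizer $p_\nu$. Since $I_\nu^{s+2}\ne Q_\nu I_\nu^{s+1}$, the identity $(*)$ yields $x_\nu\in I_\nu$ and $z_\nu\in I_\nu^2$ with
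$$x_\nu^sz_\nu\notin Q_\nu I_\nu^{s+1}.\leqno{(\sharp\sharp)}$$

Let $\Lambda_\nu=W_\nu[X_1,X_2,\dots]$. For a graded $T_\nu$-module $M$, put $M'=M[X_i\mid i>d_\nu]$. This is a graded $\Lambda_\nu$-module on which $X_i$ acts as $a_{i,\nu}t$ for $i\le d_\nu$. The functor $M\mapsto M'$ is exact, and $B_\nu'=\Lambda_\nu/p_\nu\Lambda_\nu=k_\nu[X_1,X_2,\dots]$. Let $\Lambda$, $D$, $N$, $L$, and $H$ be, respectively, the graded ultraproducts of
$$\Lambda_\nu,\qquad A_\nu[t]',\qquad(I_\nu R_\nu)',\qquad(I_\nu T_\nu)',\qquad(\Lambda_\nu)_+\cdot(I_\nu R_\nu)'.$$
Multiplication by the elements $x_\nu t$ defines a $\Lambda$-linear map $y\colon D\to D$ of degree one, which preserves $N$ and $H$.

The ring $\Lambda_0$ is the ultraproduct of the $W_\nu$. It is a Henselian local ring whose residue field $\mathbf k$ has characteristic $0$, so it contains a coefficient field. Lift the variables in (c) to homogeneous elements of $\Lambda$ and adjoin them to this field. We obtain a graded polynomial subring $P\subseteq\Lambda$ which maps isomorphically onto $\mathbf B$.

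\begin{claim}
The graded $P$-module $D/L$ is free.
\end{claim}

\begin{proof}
Let $\xi=\xi_1,\dots,\xi_c$ be distinct variables of $P$, represented by sequences $\xi_\nu$ of homogeneous elements of $\Lambda_\nu$. By (d), $\xi_\nu$ is regular on $B_\nu'$ for almost all $\nu$. For these $\nu$, Lemma \ref{filt} (1) shows that the Koszul homology $\mathrm H_1(\xi_\nu;F_{I_\nu}')$ vanishes. By exactness of the graded ultraproduct, $\mathrm H_1(\xi;D/L)=0$. Passing to the direct limit over all finite sets of variables, we get $\operatorname{Tor}_1^P(P/P_+,D/L)=0$. As $D/L$ is nonnegatively graded, it is free by the graded Nakayama lemma.
\end{proof}

\begin{claim}
$\rank_PN/L\le s$.
\end{claim}

\begin{proof}
By Lemma \ref{filt} (2), each $S_\nu'$ has a filtration with $s$ factors, the $i$th of which embeds in some $B_\nu'(-j_{i,\nu})$ with $j_{i,\nu}\ge0$. These filtrations induce one on $N/L$. If $j_{i,\nu}$ has the same value $j$ for almost all $\nu$, the $i$th factor embeds in $\mathbf B(-j)\cong P(-j)$. Otherwise it is zero.
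\end{proof}

By Claim 1 we can write $D=L\oplus C$ with $C$ graded and free. By Claim 2 and Proposition \ref{key}, we get $N=L\oplus E$ and a map $\varphi\colon E\to E$ with $\varphi^s(E)\subseteq P_+E\subseteq H$.

Each $(I_\nu T_\nu)'$ is generated over $\Lambda_\nu$ in degree zero, so $L_n\subseteq H$ for $n\ge1$. Let $z\in N_1$ be the class of $(z_\nu t)$, and let $z'$ be its $E$-component. Since $yH\subseteq H$, induction gives $y^jz\equiv\varphi^j(z')$ modulo $H$ for all $j\ge0$. Hence $y^sz\in H$. This means that
$$x_\nu^sz_\nu t^{s+1}\in(\Lambda_\nu)_+\cdot(I_\nu R_\nu)'$$
for almost all $\nu$. Setting $X_i=0$ for $i>d_\nu$, we get $x_\nu^sz_\nu\in Q_\nu I_\nu^{s+1}$, contrary to $(\sharp\sharp)$.
\end{proof}

\section{An example}

The following construction is modelled on the rank one examples of \cite[Section 5]{GNO2}.

Fix integers $s\ge1$ and $1\le c\le d$. Let $(V,\q)$ be a regular local ring with infinite residue field and regular system of parameters $a_1,\dots,a_d$. Let $\n$ be the free $V$-module with basis $v_0,\dots,v_s,u_2,\dots,u_c$, and put $v_j=0$ for $j>s$. Make $A=V\oplus\n$ a commutative $V$-algebra by setting
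$$v_iv_j=a_1v_{i+j+1},\qquad u_i^2=a_iv_s,\qquad u_iv_j=0,\qquad u_iu_j=0\quad(i\ne j).$$
This multiplication is associative. Indeed $(v_iv_j)v_l=a_1^2v_{i+j+l+2}$, and a product of three basis elements of $\n$ vanishes if one of them is some $u_i$. The ring $A$ is local and finite free over $V$, hence Cohen-Macaulay of dimension $d$. Put
$$Q=\q A,\qquad U=Vv_0+\sum_{i=2}^cVu_i,\qquad I=Q+U.$$
Since $\n^2\subseteq\q\n$, we see that $I$ is an ideal and $\m^2=Q\m$. In particular $Q$ is a minimal reduction of $I$.

\begin{thm}
For this ideal the following assertions hold.
\begin{itemize}
\item[$(1)$] $S\cong\bigoplus_{j=1}^{s-1}B(-j)\oplus(X_1^s,X_2,\dots,X_c)B$ as graded $T$-modules.
\item[$(2)$] $\e_1-\e_0+\ell_A(A/I)=\delta=s$, $\nil=1$, and $\red=s+1$.
\item[$(3)$] $\depth G=d-c$.
\end{itemize}
\end{thm}

\begin{proof}
(1) We have $U^2=Va_1v_1+\sum_{i=2}^cVa_iv_s$, and $U^{j+1}=Va_1^jv_j$ for $j\ge2$. Also $AU^j\subseteq U^j+\q^jA$ for $j\ge1$. Therefore
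$$Q^nI=\q^{n+1}A+\q^nU\quad\text{and}\quad I^{n+1}=Q^nI+\sum_{j=1}^n\q^{n-j}U^{j+1}.$$
So $S$ is the submodule of $\m T/IT=\bigoplus_{j=1}^sBv_j$ generated by the $X_1^jv_j$ $(1\le j\le s)$ and the $X_iv_s$ $(2\le i\le c)$.

(2) By (1), $S$ has rank $s$, and the largest degree of a minimal generator is $s$. Lemma \ref{basic} gives $\e_1-\e_0+\ell_A(A/I)=s$ and $\red=s+1$. Since $I^2\subseteq Q\ne I$, we have $\nil=1$ and $\delta=s$.

(3) By (1), $\depth_TS=d-c+1$. If $c\ge2$, apply Lemma \ref{basic} (3). If $c=1$, the same lemma gives $\depth G\ge d-1$, and $G$ is not Cohen-Macaulay because $\delta>0$.
\end{proof}

\end{document}
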